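\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mch}{M^2_{\mathrm{ch}}}

\title{Custodial Symmetries and Mass Degeneration\\ for Any Number of Higgs Doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $N$, the continuous symmetries of the $N$-Higgs-doublet model which hold in the limit $g'\to0$ but do not commute with hypercharge. They are encoded in a linear space $\cS$ of complex symmetric $N\times N$ matrices, which can be computed from the couplings in any basis. The canonical custodial $SO(4)$ is present exactly when $\cS$ contains an invertible matrix, and this can be decided with $O(N^8)$ arithmetic operations. We list all algebras which these symmetries can generate, and settle which of them are realized by a renormalizable potential. A neutral vacuum $v$ has a custodial symmetry if and only if $Sv^*=v$ for some $S\in\cS$. Every charged scalar is then degenerate with a neutral one, and neither $C$ invariance nor an $SO(4)$ acting on all doublets is required. If no physical neutral scalar is massless, any charged pseudo-Goldstone bosons come from the breaking of a single $SU(1+q)$. They form $q$ pairs, and every $q\le N-1$ occurs.
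\end{abstract}

\section{Introduction}

The scalar sector of the Standard Model has more symmetry than gauge invariance demands. Its potential is invariant under $SO(4)\cong(SU(2)_L\times SU(2)_R)/\mathbb Z_2$, and the diagonal subgroup left by the vacuum protects the $\rho$ parameter \cite{Sikivie}. In the $N$-Higgs-doublet model (NHDM) such a symmetry is no longer automatic. When present, it can relate charged and neutral scalars, or give rise to pseudo-Goldstone bosons \cite{Weinberg}.

Olaussen, Osland and Solberg \cite{OOS} showed that the kinetic terms of the NHDM are invariant under $SU(2)_L\times Sp(N)$ when the hypercharge coupling $g'$ vanishes. They went on to study potentials built from $\mathrm{Re}\,\Phi_m^\dag\Phi_n$ alone, for which one $O(4)$ acts in the same way on all doublets. With aligned vacuum expectation values, the charged and $C$ odd mass matrices of such a potential coincide. With a relative phase, one pair of light charged scalars appears.

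The two-doublet case is well understood \cite{PV,GH,GMW,HO}. For general $N$, Nishi \cite{Nishi} found all potentials with this ``canonical'' $SO(4)$. He also proved that the canonical action is unique, assuming that $SU(2)_R$ contains hypercharge and acts through $N$ copies of its defining representation. Basis-independent conditions for it were given by Solberg \cite{Solberg18} and by Plantey and Solberg \cite{PS}. The latter authors obtain practical algorithms for $N=3,4,5$, which call for the numerical solution of nonlinear equations when the couplings have extra degeneracies. They leave non-canonical actions aside.

Non-canonical actions do occur \cite{Mrazek,BBP}. The symmetries inside $Sp(N)$ have been listed for $N=2$ by Battye, Brawn and Pilaftsis \cite{BBP,Pilaftsis}, and for $N=3$ by Darvishi and Pilaftsis \cite{DP}, who also describe a procedure based on chains of maximal subgroups. The recent reanalysis of the three-doublet model \cite{KOR} and the study of natural mass degeneracies \cite{HOOR} both exclude symmetries of this kind. We know of no classification valid for all $N$.

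We shall here treat all $N$ at once, starting from an arbitrary potential in an arbitrary basis. We obtain:
\begin{enumerate}
\item A test for the canonical custodial symmetry which only requires the solution of linear equations, and which needs no special treatment of degenerate couplings.
\item The complete list of algebras generated by the hypercharge-changing symmetries, with a necessary and sufficient condition for each to be realized.
\item A necessary and sufficient condition for a custodial vacuum, and the resulting spectrum. The degeneration found in \cite{OOS} is the extreme member of a family labelled by an integer $r\le N$.
\item All patterns of charged pseudo-Goldstone bosons which are compatible with massive neutral scalars. The single pair of \cite{OOS} is the first member of a series with up to $N-1$ pairs.
\end{enumerate}

The mathematical input is classical. Matrix spaces like our $\cS$ are known as Jordan triple systems or $J^*$-algebras \cite{Harris,Loos}, and the list of candidate algebras is the one Satake found for embeddings of symmetric domains in the Siegel space \cite{Satake,Deligne}. Our contribution is to identify this structure in the NHDM, to decide which candidates a quartic potential can realize, and to derive the spectra.

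In section~\ref{sec:pot} we find and classify the symmetries of the potential. Section~\ref{sec:ssb} deals with the vacuum and the masses, and section~\ref{sec:concl} contains some final remarks. The longer proofs are collected in three appendices.

\section{The NHDM potential and its symmetries}\label{sec:pot}

We take $N$ doublets $\Phi_m=(\phi_m^+,\phi_m^0)^T$ with canonical kinetic terms and no Yukawa couplings. The general renormalizable potential is
\begin{equation}\label{eq:V}
V=\mu_{mn}\Phi_m^\dag\Phi_n+\tfrac12\lambda_{mn,kl}(\Phi_m^\dag\Phi_n)(\Phi_k^\dag\Phi_l),
\end{equation}
where $\mu=\mu^\dag$, $\lambda_{mn,kl}=\lambda_{kl,mn}=\lambda_{nm,lk}^*$, and repeated indices are summed. A change of basis is a transformation $\Phi\to U^\dag\Phi$ with $U\in U(N)$.

Let $\tilde\Phi_m=\varepsilon\Phi_m^*$, with $\varepsilon=i\sigma^2$. The transformations which commute with $SU(2)_L$ and preserve the kinetic terms at $g'=0$ form the compact group $Sp(N)$ \cite{OOS}, called $Sp(2N)$ in \cite{DP}. Its generators act as
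\begin{equation}\label{eq:gen}
\delta\Phi=A\Phi+S\tilde\Phi,\qquad A^\dag=-A,\quad S^T=S.
\end{equation}
On the column $\Xi=(\Phi,\tilde\Phi)^T$ of $2N$ doublets, this generator and the hypercharge are the matrices
\begin{equation}
X(A,S)=\begin{pmatrix}A&S\\-S^*&A^*\end{pmatrix},\qquad
Y=\frac12\begin{pmatrix}1_N&0\\0&-1_N\end{pmatrix}.
\end{equation}
The upper isospin components of $\Xi$ form an unconstrained vector
\begin{equation}
w=(\phi^+,\phi^{0*})\in W=\C^{2N}.
\end{equation}
The lower components are $Jw$, where $J(a,b)=(b^*,-a^*)$, and $Sp(N)$ consists of the unitary maps of $W$ which commute with $J$.

We write $G$ for the subgroup of $Sp(N)$ which leaves $V$ invariant, and $\fg$ for its Lie algebra. Gauge invariance means that $iY\in\fg$. The generators which commute with $Y$ are those with $S=0$, and we call them \emph{family} generators.

\subsection{The symmetries which change hypercharge}\label{sec:S}

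Under \eqref{eq:gen}, the variation of $V$ is the sum of a term linear in $A$ and of $\Delta+\Delta^*$, where
\begin{equation}
\Delta=\bigl(\mu_{mn}+\lambda_{mn,kl}\Phi_k^\dag\Phi_l\bigr)S_{nj}\,\Phi_m^\dag\tilde\Phi_j .
\end{equation}
These three terms have different hypercharges, so they must vanish separately. Hence $X(A,S)\in\fg$ exactly when both $X(A,0)$ and $X(0,S)$ belong to $\fg$. Since $\Delta$ is complex linear in $S$, the set
\begin{equation}
\cS=\{S=S^T\;|\;X(0,S)\in\fg\}
\end{equation}
is a \emph{complex} vector space.

\paragraph{The equations for $\cS$}
Write $\Phi_m^*=(x_m,y_m)^T$, so that $\Phi_m^\dag\tilde\Phi_j=x_my_j-y_mx_j$, and define
\begin{equation}
u_{mjk,l}=\lambda_{mn,kl}S_{nj}-\lambda_{jn,kl}S_{nm}.
\end{equation}
The quadratic part of $\Delta$ vanishes when $\mu S$ is symmetric. The quartic part vanishes when $u_{mjk,l}\,x_my_jy_k$ and $u_{mjk,l}\,x_my_jx_k$ vanish identically. As $u$ is antisymmetric in $m,j$, each of these conditions says that $u$ is totally antisymmetric in $m,j,k$. Thus $\cS$ is the space of symmetric solutions of
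\begin{equation}\label{eq:lin}
\mu S=(\mu S)^T,\qquad u_{mjk,l}+u_{mkj,l}=0 .
\end{equation}
For $N=2$ and $S=1_2$ these equations forbid all terms containing $\mathrm{Im}\,\Phi_1^\dag\Phi_2$, as expected from \cite{OOS}. Linear determining equations are of course standard in the study of continuous symmetries, see \cite{Solberg25} for two doublets. What will make \eqref{eq:lin} useful is the following nonlinear property of its solutions.

\paragraph{The triple product}
The complexified algebra $\fg_\C$ splits into eigenspaces $\fg_{-1}\oplus\fg_0\oplus\fg_1$ of $\mathrm{ad}\,Y$. The space $\fg_1$ consists of the matrices
\begin{equation}
E_S=\begin{pmatrix}0&S\\0&0\end{pmatrix},\qquad S\in\cS,
\end{equation}
and $\fg_{-1}$ of their adjoints. We have $[E_{S_1},E_{S_2}^\dag]=\diag(S_1S_2^*,-S_2^*S_1)$. A further commutator with $E_{S_3}$ shows that
\begin{equation}\label{eq:triple}
S_1,S_2,S_3\in\cS\quad\Longrightarrow\quad S_1S_2^*S_3+S_3S_2^*S_1\in\cS .
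\end{equation}
By induction, $h(SS^*)S\in\cS$ for every $S\in\cS$ and every polynomial $h$.

\paragraph{The normal form}
A symmetric matrix has a Takagi factorization $S=U\Sigma U^T$, with $U$ unitary and $\Sigma$ diagonal and non-negative. A change of basis acts as $S\to U^\dag SU^*$, and so turns $S$ into $\Sigma$ and $h(SS^*)S$ into $h(\Sigma^2)\Sigma$. If $S$ has rank $r$, we may order the doublets and choose $h$ so that this matrix is
\begin{equation}
P_r=\diag(1_r,0_{N-r}).
\end{equation}
Now $X(0,P_r)$ and $X(0,iP_r)$ generate a group $SU(2)_R^{(r)}$, which acts on each of the first $r$ doublets as the $SU(2)_R$ of the Standard Model, and trivially on the others. We conclude:
\begin{quote}\itshape
The potential is invariant under $SU(2)_R^{(r)}$ in some basis if and only if $\cS$ contains a matrix of rank $r$.
\end{quote}
The canonical custodial symmetry is the case $r=N$. In contrast to \cite{Nishi}, nothing has been assumed about representations. Any continuous symmetry in $Sp(N)$ which fails to commute with hypercharge forces one of the groups $SU(2)_R^{(r)}$ with $r\ge1$.

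\subsection{A test for the custodial symmetry}\label{sec:test}

We must now find the largest rank in $\cS$. For a general space of matrices this is a nonlinear problem, but \eqref{eq:triple} makes it linear. In appendix~\ref{app:rank} we prove:
\begin{quote}\itshape
A matrix $S\in\cS$ has the largest rank occurring in $\cS$ if and only if $S^*T=0$ has no non-zero solution $T\in\cS$. If $T$ is such a solution, then $S+T$ has larger rank than $S$.
\end{quote}
This gives the following procedure.
\begin{enumerate}
\item Solve \eqref{eq:lin} for $\cS$, and set $S=0$.
\item If $S^*T=0$ has a non-zero solution $T\in\cS$, replace $S$ by $S+T$ and repeat this step.
\item The potential has the canonical custodial symmetry if and only if the final $S$ is invertible.
\end{enumerate}
The outcome does not depend on the choices of $T$. The final rank is the largest number of doublets on which a common $SU(2)_R$ acts, and the Takagi factorization of $S$ gives a basis where this symmetry is manifest.

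Step 1 involves $O(N^4)$ equations in $O(N^2)$ unknowns, and takes $O(N^8)$ arithmetic operations by Gaussian elimination. Step 2 is carried out at most $N+1$ times, each time with $O(N^6)$ operations. No eigenvalues are needed for the decision, so it can be made in exact arithmetic.

\subsection{Classification of the custodial algebras}\label{sec:class}

The compact algebra $\fg$ is the sum of its center and of simple ideals. For a simple ideal $\fh$, let $iy$ be the component of $iY$ in $\fh$. We call $\fh$ a \emph{custodial factor} if $y\neq0$, and the sum $\fc$ of these factors the \emph{custodial algebra} of $V$.

The center and the other ideals consist of family generators which commute with $\fc$. Moreover, $\fg_{-1}+[\fg_{-1},\fg_1]+\fg_1$ is an ideal which meets every custodial factor and lies in $\fc_\C$. Hence $\fc$ is the algebra generated by the $X(0,S)$ with $S\in\cS$, and classifying $\fc$ is the same as classifying $\cS$.

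\paragraph{The irreducible components}
We follow Satake's argument \cite{Satake}. The operator $Y'=Y-\sum y$, summed over the custodial factors, commutes with $\fc$. We may therefore split $W$ into irreducible representations of $\fc$, on each of which $Y'$ is a constant.

Each of these is a tensor product of representations of the factors. In a non-trivial representation, $y$ is traceless and non-zero, so it has at least two eigenvalues. If two factors acted non-trivially, $Y$ would have at least three eigenvalues, whereas it only has $\pm\frac12$. Thus at most one factor acts on each component, and its $y$ has exactly two eigenvalues there. We can now use the following theorem of Satake \cite{Satake}, in the form given by Deligne \cite[\S1.3]{Deligne}.
\begin{quote}\itshape
Let $\fh$ be a compact simple Lie algebra, and let $y\in i\fh$ be a non-zero element such that $\mathrm{ad}\,y$ has only the eigenvalues $0,\pm1$. Then $y$ has exactly two eigenvalues in an irreducible representation $R$ if and only if $(\fh,y,R)$ is isomorphic to an entry of table~\ref{tab}.
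\end{quote}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
$\fh$ & $y$ & $R$ & $\dim R$ & pseudoreal\\
\hline
$sp(n)$, $n\ge1$ & $\frac12\diag(1_n,-1_n)$ & defining & $2n$ & always\\
$su(1+q)$, $q\ge2$ & $\frac{1}{1+q}\diag(q,-1_q)$ & $\Lambda^k\C^{1+q}$, $1\le k\le q$ & $\binom{1+q}{k}$ & $k=\frac{1+q}2$ odd\\
$su(p+q)$, $2\le p\le q$ & $\frac1{p+q}\diag(q1_p,-p1_q)$ & defining or conjugate & $p+q$ & never\\
$so(2n)$, $n\ge5$ & $(\frac12,\dots,\frac12)$ & vector & $2n$ & never\\
$so(n)$, $n\ge7$ & $(1,0,\dots,0)$ & (half-)spinor & $2^{\lfloor(n-1)/2\rfloor}$ & $n\equiv3,4,5\ (8)$\\
\hline
\end{tabular}
\caption{The possible custodial factors. For the orthogonal algebras, $y$ is given in the usual Cartan coordinates. The last column says when $R$ is pseudoreal.}\label{tab}
\end{table}

The value of $Y'$ on a non-trivial $R$ is fixed by the requirement that $y+Y'$ has eigenvalues $\pm\frac12$. It is therefore the same on all copies of $R$, and it vanishes if $R$ is self-conjugate. Let $W_0$ be the subspace annihilated by $\fc$. On its orthogonal complement we then have
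\begin{equation}\label{eq:star}
\text{every subspace or operator which is invariant under $\fc$ is invariant under $Y$.}
\end{equation}

\paragraph{Blocks and patterns}
We split $W_0^\perp$ into orthogonal \emph{blocks}, that is, minimal subspaces invariant under $\fc$ and $J$. A block is a single copy of $R$ if $R$ is pseudoreal, and is $R\oplus JR$ otherwise. By \eqref{eq:star} it is made up of a definite number of doublets, namely $\frac12\dim R$ in the first case and $\dim R$ in the second. The space $W_0$ is made up of $N_0$ doublets, which we call \emph{spectators}.

A \emph{pattern} is a list of factors $(\fh,y)$ from table~\ref{tab}, each with one or more blocks, together with $N_0\ge0$ spectators, such that the total number of doublets is $N$. Every pattern defines a subalgebra of $sp(N)$ which is normalized by $Y$.

This subalgebra is unique up to a change of basis. Indeed, an equivalence between two unitary representations commuting with $J$ can be chosen unitary and commuting with $J$ \cite[ch.~II]{BtD}. It then commutes with $Y$ on the blocks, and can be chosen to do so on $W_0$. Hence it lies in $U(N)$.

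\paragraph{The realizable patterns}
Imposing a symmetry on a quartic potential may force a larger one. As for family symmetries \cite{IKV}, we call a pattern \emph{realizable} if it is the full custodial algebra of some potential \eqref{eq:V}. The classification is completed by the following result.
\begin{quote}\itshape
For every $N$, the custodial algebra of any potential is given by a pattern. Every pattern is realizable, by a potential which is bounded from below, with exactly these exceptions:
\begin{enumerate}
\item[(a)] Some factor is $su(6)$ and its only block is $\Lambda^3\C^6=\mathbf{20}$.
\item[(b)] Some factor is $so(12)$ and its only block is a half-spinor $\mathbf{32}$.
\item[(c)] There is exactly one spectator, all blocks are pseudoreal, and no two blocks are equivalent as representations of $\fc$.
\end{enumerate}
\end{quote}
The potentials are constructed in appendix~\ref{app:real}, and the exceptions are treated in appendix~\ref{app:exc}. In cases (a) and (b) the factor is always enlarged, to $sp(10)$ and $sp(16)$ respectively. In case (c) the spectator always has an $SU(2)_R$ of its own. For $N=1$, case (c) is the accidental symmetry of the Standard Model.

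For small $N$ the patterns are easily counted. There are $1,2,3,5,4$ ways to let one factor act on exactly $1,2,3,4,5$ doublets. Including the spectators, the number of patterns is the coefficient of $x^N$ in
\begin{equation}
\frac{1}{(1-x)^2(1-x^2)^2(1-x^3)^3(1-x^4)^5(1-x^5)^4\cdots}
=1+2x+5x^2+11x^3+25x^4+49x^5+\dots
\end{equation}
For $N\le5$ only (c) applies, and it removes one pattern for each partition of $N-1$. This leaves $1$, $4$, $9$, $22$ and $44$ realizable patterns for $N=1,\dots,5$, counting $\fc=0$ when it occurs.

For $N=2$ we find $\fc=0$, $so(3)$, $so(4)$ and $so(5)$, in agreement with \cite{BBP,Pilaftsis}. For $N=3$ the nine spaces $\cS$ are
\begin{gather}
0,\quad\diag(s,0,0),\quad\diag(s,s,0),\quad\diag(s,s,s),\quad\diag(s,s,t),\quad\diag(s,t,u),\nonumber\\
\begin{pmatrix}s&t&0\\t&u&0\\0&0&z\end{pmatrix},\qquad
\begin{pmatrix}0&s&t\\s&0&0\\t&0&0\end{pmatrix},\qquad\text{all symmetric matrices},
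\end{gather}
with arbitrary complex $s,t,u,z$. The next to last one is an $su(3)$ acting on the triplet $(\Phi_1,\tilde\Phi_2,\tilde\Phi_3)$. Multiplets of this mixed type were used for pairs of doublets in \cite{DP}. The first factor which needs the last two rows of table~\ref{tab} appears at $N=8$.

\section{Spontaneous symmetry breakdown}\label{sec:ssb}

We now let $V$ have a minimum which conserves electric charge, and write
\begin{equation}
\Phi_m=\begin{pmatrix}\chi_m\\v_m+\xi_m\end{pmatrix},\qquad v\in\C^N,\quad v\neq0 .
\end{equation}
The phases of the $v_m$ are arbitrary. All masses below are tree-level masses. The interplay between the symmetry and the vacuum will be described by the linear space
\begin{equation}
\cS v^*=\{Sv^*\;|\;S\in\cS\}\subset\C^N .
\end{equation}

\subsection{Mass-squared matrices}

By charge conservation, the quadratic part of the potential is
\begin{equation}
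\chi^\dag\Mch\chi+\mathrm{Re}\,(\xi^\dag M_0^2\,\xi).
\end{equation}
Here $\Mch$ is a Hermitian matrix, and $M_0^2$ is a real linear symmetric operator on $\C^N\cong\R^{2N}$. Their eigenvalues are the squared masses. The Higgs ghosts, or would-be Goldstone bosons, lie along $\chi\in\C v$ and $\xi\in i\R v$.

Combining $X(0,S)$ with an off-diagonal generator of $SU(2)_L$, we get the symmetries
\begin{equation}\label{eq:charged}
\delta\phi^+=S\phi^{0*}-a\phi^0,\qquad\delta\phi^0=a^*\phi^+-S\phi^{+*},\qquad S\in\cS,\quad a\in\C .
\end{equation}
They move the vacuum by $\delta\chi=Sv^*-av$. Goldstone's theorem therefore gives
\begin{equation}\label{eq:gold}
\C v+\cS v^*\subset\ker\Mch .
\end{equation}
The directions in this space which are orthogonal to $v$ are the charged pseudo-Goldstone bosons.

If $Sv^*=av$, then \eqref{eq:charged} is an antisymmetric generator which fixes the vacuum. It commutes with the matrix of second derivatives, so that
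\begin{equation}\label{eq:inter}
M_0^2\,L=L\,\Mch,\qquad L\chi=a^*\chi-S\chi^* .
\end{equation}
Every charged eigenvector with $L\chi\neq0$ thus has a neutral partner of the same mass.

\subsection{Custodial vacua}\label{sec:cust}

We call the vacuum \emph{custodial} if it is left invariant by some element of $SU(2)_L\times G$ which does not map the isospin generator $T_3$ to $\pm T_3$. This is what a symmetry must do in order to relate $W^3$ to $W^\pm$. The element may lie in any component of $G$, so discrete and generalized $C$ transformations are included. We show:
\begin{quote}\itshape
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The vacuum is custodial.
\item[(ii)] $v\in\cS v^*$.
\item[(iii)] In some basis $v=(|v|,0,\dots,0)$, and $V$ is invariant under $SU(2)_R^{(r)}$ for some $r\ge1$.
\end{enumerate}
\end{quote}

Assume (i). The electric charge $T_3+Y$ annihilates the vacuum, and hence so does its conjugate under the given element. The $SU(2)_L$ part of this conjugate has a non-zero off-diagonal entry. Its action on the upper components of the vacuum gives $Sv^*-av=0$, with $S\in\cS$ and $a\neq0$. As $\cS$ is a complex space, (ii) follows.

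Assume (ii), say $Sv^*=v$. Complex conjugation gives $S^*v=v^*$, so $SS^*v=v$. Choose a polynomial $h$ which equals $1$ at $1$ and vanishes at the other eigenvalues of $SS^*$. Then $h(SS^*)S$ belongs to $\cS$, maps $v^*$ to $v$, and equals some $P_r$ in a Takagi basis. The equation $P_rv^*=v$ says that $v$ is real and lies in the first $r$ doublets. An $O(r)$ rotation, which preserves $P_r$, now gives (iii).

Finally, if (iii) holds, the diagonal subgroup of $SU(2)_L\times SU(2)_R^{(r)}$ is unbroken. This gives (i).

\paragraph{The spectrum}
We work in the basis (iii). Both $Y$ and the diagonal generator of $SU(2)_R^{(r)}$ are symmetries. So is their difference, which is an unbroken phase rotation of the last $N-r$ doublets. Hence
\begin{equation}
\Mch=M_T^2\oplus M_D^2,
\end{equation}
with blocks of size $r$ and $N-r$.

We now use \eqref{eq:inter} with $a=1$ and $S=P_r$. On the second block $L$ is the identity, so $M_0^2=M_D^2$ there. On the first block $L\chi=2i\,\mathrm{Im}\,\chi$. Taking $\chi$ real shows that $M_T^2$ is real. Taking $\chi$ imaginary shows that $M_0^2$ acts on $\mathrm{Im}\,\xi_1,\dots,\mathrm{Im}\,\xi_r$ as $M_T^2$. Since $M_0^2$ is symmetric, it also preserves the remaining directions $\mathrm{Re}\,\xi_1,\dots,\mathrm{Re}\,\xi_r$, where it acts as some real matrix $M_S^2$. Therefore
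\begin{equation}\label{eq:spec}
\det(M_0^2-x)=\det(\Mch-x)\,\det(M_D^2-x)\,\det(M_S^2-x).
\end{equation}
\emph{In every custodial vacuum, the charged spectrum is contained in the neutral one, with multiplicities.} Apart from the ghosts, there are $r-1$ degenerate triplets, $r$ singlets, and $N-r$ quartets. Each quartet consists of a charged pair and two neutral scalars.

For $r=N$ there are no quartets, and we recover the relation of \cite{OOS} between the charged and $C$ odd matrices. For $r<N$ the potential need not be $C$ invariant, since any potential for the last $N-r$ doublets may be added without breaking $SU(2)_R^{(r)}$. The assumptions of canonical $O(4)$ symmetry and vacuum alignment are thus replaced by the single linear condition (ii), which can be checked in any basis.

\subsection{Charged pseudo-Goldstone bosons}\label{sec:pgb}

Let $q=\dim\cS v^*$. If $q=0$, the whole of $\fc$ is unbroken, and there are no charged pseudo-Goldstone bosons. For $q>0$, eq.~\eqref{eq:gold} gives $q-1$ charged pairs if the vacuum is custodial, and $q$ pairs otherwise.

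The commutators of the charged generators are family generators, which remain symmetries for $g'\neq0$. If these are broken, they produce true neutral Goldstone bosons. Requiring that this does not happen removes most of table~\ref{tab}:
\begin{quote}\itshape
Assume that $q>0$, and that the ghost is the only zero mode of $M_0^2$. Then exactly one custodial factor is broken. It is $su(1+q)$, with $y$ as in the second row of table~\ref{tab}, or $sp(1)$ when $q=1$. One of the following holds.
\begin{enumerate}
\item The vacuum is custodial, $q=1$, and there are no pseudo-Goldstone bosons.
\item The vacuum is not custodial, and there are exactly $q$ pairs of charged pseudo-Goldstone bosons. They form one $q$-plet of an unbroken family group $SU(q)$.
\end{enumerate}
The second case occurs for every $q$ with $1\le q\le N-1$.
\end{quote}

A family generator $X(A,0)\in\fg$ gives the neutral zero mode $Av$, so by assumption $Av\in i\R v$. The vector $z=(v,0)\in W$ is therefore an eigenvector of all of $\fg_0$. It is also annihilated by $\fg_1$. Consider the space
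\begin{equation}
R_v=\C z\oplus\fg_{-1}z=\{(\alpha v,u^*)\;|\;\alpha\in\C,\ u\in\cS v^*\},
\end{equation}
which has dimension $1+q$. It is invariant under $\fg_\C$, because $[\fg_0,\fg_{-1}]\subset\fg_{-1}$, $[\fg_1,\fg_{-1}]\subset\fg_0$, and the product of two elements of $\fg_{-1}$ vanishes.

On $R_v$, the elements of $\fg_{-1}$ give all linear maps from $\C z$ to its orthogonal complement, and those of $\fg_1$ give their adjoints. Together these generate $sl(1+q,\C)$. Hence one factor of $\fc$ acts on $R_v$ as $su(1+q)$, and the others act trivially. The vacuum is the vector $w=(0,v^*)=-Jz$, so the other factors are unbroken. On $R_v$ the eigenvalues $\pm\frac12$ of $Y$ have multiplicities $1$ and $q$, which identifies $y$.

If $v\in\cS v^*$, then $Jz\in R_v$, and irreducibility gives $JR_v=R_v$. The defining representation of $su(1+q)$ is then self-conjugate, so $q=1$. This is the first case.

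If $v\notin\cS v^*$, eq.~\eqref{eq:gold} gives $q$ charged pairs, and by assumption there are no neutral pseudo-Goldstone bosons. The subalgebra $su(q)$ which annihilates $z$ commutes with $Y$ and acts irreducibly on $\cS v^*$. This is the second case.

\paragraph{An example for each $q$}
Take $N=1+q$ and $\Psi=(\Phi_1,\tilde\Phi_2,\dots,\tilde\Phi_N)$. With $\lambda,\kappa,v_1>0$, the potential
\begin{equation}\label{eq:ex}
V=\lambda\Bigl(\sum_m\Phi_m^\dag\Phi_m-v_1^2\Bigr)^2+\kappa\sum_{m<n}|\Psi_m^T\varepsilon\Psi_n|^2
\end{equation}
is gauge invariant, and invariant under $U(1+q)$ acting on $\Psi$. It is non-negative, and has a global minimum at $v=(v_1,0,\dots,0)$. Since $|\Psi_1^T\varepsilon\Psi_n|=|\Phi_1^\dag\Phi_n|$ for $n\ge2$, its quadratic part there is
\begin{equation}
4\lambda v_1^2(\mathrm{Re}\,\xi_1)^2+\kappa v_1^2\sum_{n\ge2}|\xi_n|^2 .
\end{equation}
All physical neutral scalars are massive, while all charged ones are massless.

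The space $\cS v^*$ contains the last $q$ coordinate directions. It cannot also contain $v$, since a custodial vacuum would require it to be one-dimensional. So we are in the second case. For $N>1+q$ we add doublets which only have positive mass terms. By \eqref{eq:gold} they do not enlarge $\cS v^*$.

The aligned and non-aligned vacua of \cite{OOS} are the two possibilities with $q=1$. For $q\ge2$, the group $SU(q)$ commutes with the gauge group. As long as it stays unbroken, the $q$ light pairs therefore remain degenerate with each other also for $g'\neq0$.

\section{Concluding remarks}\label{sec:concl}

The symmetries of the NHDM which hold at $g'=0$ and change hypercharge are governed by the solutions $\cS$ of the linear equations \eqref{eq:lin}. The largest rank in $\cS$ decides whether the canonical custodial symmetry is present. The algebras generated by $\cS$ are built from table~\ref{tab}, and all patterns occur except the three kinds listed in section~\ref{sec:class}. The space $\cS v^*$ decides whether the vacuum is custodial, in which case the spectrum obeys \eqref{eq:spec}, and it counts the charged pseudo-Goldstone bosons.

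We have not classified the family symmetries which commute with $\fc$, nor the discrete groups, nor symmetries of the potential alone which do not normalize $SU(2)_L$. The equivalence in section~\ref{sec:cust} concerns custodial vacua. It does not exclude equal masses of other origin, such as \eqref{eq:inter} with $a=0$.

Hypercharge and Yukawa interactions break $\fc$, and we have not computed the resulting mass shifts. Whenever charged pseudo-Goldstone bosons are present, the neutral vacuum is degenerate at tree level with charge-breaking ones, as Nishi observed in the canonical case \cite{Nishi}. These interactions then also determine which vacuum is selected.

\appendix

\section{Matrices of largest rank in $\cS$}\label{app:rank}

The statement of section~\ref{sec:test} is a form of a standard fact about maximal tripotents in Jordan triple systems \cite{Loos}. We give a direct proof.

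Let $S\in\cS$ have rank $r$. The condition $S^*T=0$ is independent of the basis, so we may take $S$ diagonal, with its non-zero entries first. Then $P=P_r$ belongs to $\cS$, and $S^*T=0$ is equivalent to $PT=0$. For symmetric $T$ this means that only the lower right block of $T$ is non-zero. The rank of $S+T$ is then the sum of the two ranks, so a non-zero solution increases the rank.

Suppose now that there is no non-zero solution. By \eqref{eq:triple}, for each $T\in\cS$ the linear map $T'\mapsto TPT'+T'PT$ preserves $\cS$. Applying its exponential to $P$, we find
\begin{equation}
f(T)=e^{TP}P\,e^{PT}\in\cS .
\end{equation}
Every $f(T)$ has rank $r$. The differential of $f$ at $T=0$ is $T\mapsto TP+PT$, whose kernel consists of the $T$ with $PT=0$. It is therefore a bijection of $\cS$. By the inverse function theorem, the image of $f$ contains an open subset of $\cS$. All minors of size $r+1$ vanish on this subset. Being polynomials, they vanish on all of $\cS$, and so $r$ is the largest rank.

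\section{Potentials which realize the patterns}\label{app:real}

For $T\in i\,sp(N)$ we define the isovector $\vec K_T=\frac12\Xi^\dag(T\otimes\vec\sigma)\Xi$. In terms of $w$,
\begin{equation}
K_T^3=w^\dag Tw,\qquad K_T^1+iK_T^2=w^\dag TJw .
\end{equation}
Under $Sp(N)$, the label $T$ transforms in the adjoint representation. If $w$ and $w'$ describe disjoint sets of doublets, then
\begin{equation}\label{eq:inj}
\sum_a\vec K_{T_a}(w)\cdot\vec K_{T'_a}(w')\equiv0\quad\Longrightarrow\quad\sum_aT_a\otimes T_a'=0 .
\end{equation}
Indeed, averaging over the phase of $w'$ leaves only $\sum_a(w^\dag T_aw)(w'^\dag T'_aw')$. The symmetries of such a product which do not mix $w$ and $w'$ are thus the symmetries of the tensor $\sum_aT_a\otimes T'_a$.

Fix a pattern which is not of type (a), (b) or (c), and let $\fc$ be its algebra. Let $w_b$ be the component of $w$ in a block or a spectator doublet. We take
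\begin{equation}
V=\sum_bm_b|w_b|^2+\Lambda|w|^4+V',
\end{equation}
with distinct real $m_b$. The quartic polynomial $V'$ is the sum of the terms given below, all of which are invariant under $SU(2)_L$, $\fc$ and $Y$. For large $\Lambda$ the potential is bounded from below.

Any $X\in\fg$ preserves the quadratic part, so $X=\bigoplus_bX_b$. It must then preserve separately the parts of $V'$ which have different degrees in the $w_b$. We will show that $X$ is the sum of an element of $\fc$ and an element commuting with $Y$. This implies that the custodial algebra of $V$ is exactly $\fc$.

By \eqref{eq:star}, it is enough to show two things. On the blocks of each factor $\fh$, $X$ must be an element of $\fh$ plus an operator commuting with $\fh$. On the spectators, $X$ must commute with $Y$. Below, $T_a$ is an orthonormal basis of $i\fh$.

\paragraph{A factor with several blocks}
For blocks $1,\dots,k$ with $k\ge2$, we include the term
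\begin{equation}
\sum_{l=2}^k\sum_a\vec K_{T_a}(w_1)\cdot\vec K_{T_a}(w_l).
\end{equation}
Let $T_a^{(l)}$ be the action of $T_a$ on block $l$. By \eqref{eq:inj}, invariance requires
\begin{equation}
\sum_a\Bigl([X_1,T_a^{(1)}]\otimes T_a^{(l)}+T_a^{(1)}\otimes[X_l,T_a^{(l)}]\Bigr)=0,\qquad l=2,\dots,k .
\end{equation}
The $T_a^{(l)}$ are linearly independent, so $X_1$ normalizes $\fh$. All derivations of $\fh$ are inner, and after subtracting an element of $\fh$ from $X$ we may assume that $X_1$ commutes with $\fh$. The same equation then shows that every $X_l$ commutes with $\fh$.

\paragraph{A factor with one block $R\oplus JR$}
An orthonormal basis of $R$ defines $d=\dim R\ge3$ doublets $\Psi$, related to the original ones by an $Sp(d)$ transformation. On these, $\fh$ acts by family generators $it_a$, and $Y'$ by a common phase. We include
\begin{equation}\label{eq:Psi}
(\Psi^\dag\vec\sigma\Psi)^2+\kappa\sum_a(\Psi^\dag t_a\Psi)^2 .
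\end{equation}
This has the form \eqref{eq:V} in the variables $\Psi$, so section~\ref{sec:S} applies to it.

For $\kappa=0$ the couplings are $\lambda_{mn,kl}=4\delta_{ml}\delta_{nk}-2\delta_{mn}\delta_{kl}$, and \eqref{eq:lin} reads
\begin{equation}
2\delta_{ml}S_{kj}-\delta_{jl}S_{km}-\delta_{kl}S_{jm}=0 .
\end{equation}
Contracting $m$ with $l$ gives $(2d-2)S=0$. The linear system thus has only the zero solution, and this remains true for small $\kappa\neq0$. For such $\kappa$, $X_b$ is a family generator for $\Psi$, and so preserves each term in \eqref{eq:Psi}.

The second term determines the tensor $\sum_at_a\otimes t_a$, through its part containing both upper and lower isospin components. Hence $X_b$ normalizes $\fh$, and is an element of $\fh$ plus an operator commuting with $\fh$.

\paragraph{A factor with one pseudoreal block}
Let the block contain $d$ doublets. If $\fh=sp(d)$, no term is needed. The other possibilities, with (a) and (b) left out, are
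\begin{equation}\label{eq:list}
su(2k),\ k\ge5\text{ odd};\qquad so(8m+3),\ so(8m+5),\ m\ge1;\qquad so(8m+4),\ m\ge2 .
\end{equation}
We include
\begin{equation}
F=\sum_a|\vec K_{T_a}|^2=\sum_{i=1}^3|H^i|^2,\qquad H^i=\sum_aK^i_{T_a}T_a .
\end{equation}
It suffices to show that the custodial algebra $\fc'$ of $F$, regarded as a potential for $d$ doublets, equals $\fh$.

The algebra $\fc'$ contains $\fh$, so it acts irreducibly. By section~\ref{sec:class} it is a single factor with a single pseudoreal block of dimension $2d$. We compare dimensions in table~\ref{tab}. The number $\binom{2k}{k}$ increases with $k$, and for $k\ge2$ it is not a power of two, since it is divisible by a prime between $k$ and $2k$. The spinors of $so(8m+3)$, $so(8m+4)$ and $so(8m+5)$ have dimensions $2^{4m+1}$, $2^{4m+1}$ and $2^{4m+2}$. So if $\fc'\neq\fh$, then either $\fc'=sp(d)$, or $\fh=so(8m+3)$ and $\fc'\cong so(8m+4)$.

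To exclude these cases we evaluate $F$ on special vectors. In all the representations concerned, the weights have multiplicity one and equal length, and twice a weight is never a root. Let $e_\omega$ be a unit vector of weight $\omega$. Then $Je_\omega$ has weight $-\omega$, and $F(e_\omega)=|\omega|^2$.

Now take weights $\nu\neq\pm\omega$ such that $\omega-\nu$ is not a root, and put $w=(e_\omega+e_\nu)/\sqrt2$. Then
\begin{equation}\label{eq:H}
H^3=\tfrac12(\omega+\nu),\qquad H^1,H^2\in\fh_{\omega+\nu}\oplus\fh_{-\omega-\nu},
\end{equation}
where $\fh_\beta$ is the root space of $\beta$. If $\omega+\nu$ is not a root either, then $H^1=H^2=0$ and $F(w)=\frac14|\omega+\nu|^2<|\omega|^2$. In that case $F$ is not constant on the unit sphere, on which $Sp(d)$ acts transitively, and so $\fc'\neq sp(d)$.

All roots have at most two non-zero coordinates. For $su(2k)$ the weights correspond to $k$-element subsets, and we take two subsets with two elements in common. For the spinors, the weights are $(\pm\frac12,\dots,\pm\frac12)$ with $4m+2$ entries. We take two which differ in three places for $so(8m+5)$, and in four places for $so(8m+4)$. In the ranges \eqref{eq:list}, both $\omega+\nu$ and $\omega-\nu$ then have at least three non-zero coordinates. This settles these three series.

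There remains $\fh=so(8m+3)$. Its spinor is the restriction of a pseudoreal half-spinor of $so(8m+4)$. So if $\fc'\neq\fh$, then in either case $F$ is invariant under an algebra $\fh'\cong so(8m+4)$ which contains $\fh$ and acts by a half-spinor. The only non-trivial irreducible representation of $\fh$ of dimension at most $8m+4$ is the vector. Hence $\fh$ is the stabilizer in $\fh'$ of a unit vector $e\in\R^{8m+4}$.

Define the $H^i$ with respect to $\fh'$, and regard them as antisymmetric matrices of size $8m+4$. With the norm $|H|^2=\frac12\mathrm{tr}\,H^\dag H$ we have, up to a positive factor,
\begin{equation}
F=\sum_i|H^i|^2-\sum_i|H^ie|^2 .
\end{equation}
The first sum is invariant under $\fh'$. If $F$ is invariant too, then for every $w$ the second sum must be independent of the unit vector $e$.

Choose weights of $\fh'$ with $\omega+\nu=(1,1,0,\dots,0)$. They differ in $4m$ places, so $\omega-\nu$ is not a root. By \eqref{eq:H}, all $H^i$ act only on the first four coordinates, and $H^3\neq0$. The second sum then vanishes for some $e$ but not for all. This contradiction shows that $\fc'=\fh$.

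\paragraph{The spectators}
For $N_0\ge2$ we include $\sum_{s<s'}\vec K_Y(w_s)\cdot\vec K_Y(w_{s'})$, summed over pairs of spectators.

For $N_0=1$ we include $\vec K_Y(w_s)\cdot\vec K_Z(w')$, where $w'$ collects all blocks and $iZ$ is a non-zero generator on the blocks which commutes with $\fc$. Such a $Z$ exists because (c) does not hold. We can take $Z=\pm1$ on the two halves of a block $R\oplus JR$, or let $iZ$ generate the real rotations between two equivalent blocks. By \eqref{eq:star}, $Z$ commutes with $Y$.

In both cases \eqref{eq:inj} gives, for each spectator $s$, an equation of the form
\begin{equation}
[X_s,Y]\otimes Z+Y\otimes[X',Z]=0,\qquad Z\neq0 .
\end{equation}
Thus $[X_s,Y]$ is proportional to $Y$. It is also orthogonal to $Y$ in the trace form, so it vanishes. This completes the construction.

\section{The exceptional patterns}\label{app:exc}

The complexified field space of a set of doublets is $W\otimes\C^2$, with $SU(2)_L$ acting on the second factor. We use the standard decompositions \cite{FH}
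\begin{align}
\Sym^2(W\otimes\C^2)&=(\Sym^2W\otimes\mathbf 3)\oplus(\Lambda^2W\otimes\mathbf 1),\label{eq:d1}\\
\Sym^4(W\otimes\C^2)^{SU(2)_L}&=\mathbb S_{(2,2)}W,\label{eq:d2}\\
\Sym^2(\Sym^2W)&=\Sym^4W\oplus\mathbb S_{(2,2)}W,\label{eq:d3}
\end{align}
where $\mathbb S_{(2,2)}$ corresponds to the square Young diagram. By \eqref{eq:d1}, every isovector which is quadratic in the fields equals $\vec K_T$ for a unique $T$.

\paragraph{The $\mathbf{20}$ of $su(6)$ and the $\mathbf{32}$ of $so(12)$}
Let $V$ be invariant under a factor $\fh$ of type (a) or (b), with block $R$ and block variable $w_b$. Since $\fh$ acts trivially on all other fields, $V$ is a polynomial in those fields whose coefficients are $\fh$-invariant polynomials in $w_b$.

The element $e^{2\pi iy}$ acts as $-1$ on $R$, so only even degrees in $w_b$ occur. The only invariant in $R\otimes R$ is antisymmetric, so by \eqref{eq:d1} the only quadratic invariant is $|w_b|^2$. The quartic term in $w_b$ has a constant coefficient. It is therefore $SU(2)_L$ invariant by itself, and by \eqref{eq:d2} it is an invariant in $\mathbb S_{(2,2)}R$.

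The symmetric squares decompose into irreducible representations as \cite{Slansky}
\begin{equation}
\Sym^2\mathbf{20}=\mathbf{35}\oplus\mathbf{175},\qquad\Sym^2\mathbf{32}=\mathbf{66}\oplus\mathbf{462}.
\end{equation}
Hence \eqref{eq:d3} contains at most two invariants. One of them lies in $\Sym^4R$, namely the antiholomorphic quartic $\sum_a(w_b^\dag T_aJw_b)^2$. It is non-zero, since it equals $4|\omega|^2$ at $w_b=e_\omega+Je_\omega$.

So $\mathbb S_{(2,2)}R$ contains only the invariant $|w_b|^4$. The potential depends on the block only through $|w_b|^2$, and is invariant under $Sp(10)$ or $Sp(16)$.

\paragraph{A single spectator}
Let $V$ be invariant under a pattern of type (c), with spectator $\Phi_s$. All blocks are self-conjugate, so $Y'$ vanishes on them. The symmetry $Y'$ then rotates the phase of $\Phi_s$ alone. Consequently, $\Phi_s$ can enter $V$ only through $\Phi_s^\dag\Phi_s$ and through a term
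\begin{equation}
(\Phi_s^\dag\vec\sigma\Phi_s)\cdot\vec K_Z(w'),
\end{equation}
where $w'$ collects the blocks.

Invariance under $\fc$ requires $Z$ to commute with $\fc$. The blocks are irreducible and inequivalent, so by Schur's lemma $Z$ is a real constant on each of them. But $Z\in i\,sp(N)$ anticommutes with $J$, and hence $Z=0$. Thus $V$ depends on the spectator only through $\Phi_s^\dag\Phi_s$, and has an additional $SU(2)_R$ acting on it.

\end{document}
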